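\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\cF}{c_F}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{A short proof of the hitting time theorem for nice factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

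\begin{document}

\begin{abstract}
Let $F$ be a nice $u$-uniform hypergraph. Burghart, Kaufmann, M\"uller and Pasch proved that the random $u$-graph process, stopped when every vertex lies in a copy of $F$, can be coupled so that with high probability it contains a stopped process of independent copies of $F$. The hitting time theorem for $F$-factors follows.

We give a short proof of this result. The law of a stopped process is an integral of binomial laws, weighted by the number of pivotal elements. One second moment calculation shows that the weights of the two models are compatible, so it is enough to integrate Riordan's static coupling over the critical window. The argument works for any strictly 1-balanced $F$ that has a static coupling. With a coupling of Burghart, Heckel, Kaufmann, M\"uller and Pasch, it therefore also gives the hitting time theorem for all strictly 1-balanced graphs.
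\end{abstract}

\maketitle

\section{Introduction}

When can the vertices of a random graph be partitioned into copies of a fixed graph $F$? Such a partition, an \emph{$F$-factor}, requires every vertex to lie in a copy of $F$, and for many $F$ this is the only obstacle that matters. For perfect matchings this goes back to Erd\H{o}s and R\'enyi \cite{ER}. Johansson, Kahn and Vu \cite{JKV} found the order of the threshold for all strictly 1-balanced $F$, and also for Shamir's problem, which concerns perfect matchings in random hypergraphs. Kahn \cite{KahnA} later obtained the sharp threshold in Shamir's problem. Riordan \cite{Riordan} and Heckel \cite{Heckel} carried it over to clique factors, by finding a random hypergraph among the cliques of a random graph.

\subsection{From thresholds to hitting times}
We call a $u$-uniform hypergraph a \emph{$u$-graph}. The \emph{random $u$-graph process} inserts the $u$-subsets of $[n]$ one at a time, in uniformly random order. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. Bollob\'as and Thomason \cite{BT} showed that, for even $n$, the random graph process whp acquires a perfect matching at the step in which it loses its last isolated vertex. Kahn proved the same for hypergraphs.

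\begin{theorem}[{\cite[Theorem 1.3]{KahnH}}]\label{thm:kahn}
Fix $r\ge3$ and let $r\mid n$. Whp the random $r$-graph process has a perfect matching at the first time at which it has no isolated vertex.
\end{theorem}

Heckel, Kaufmann, M\"uller and Pasch \cite{HKMP} transferred this theorem to clique factors. To do so, they developed the couplings of Riordan and Heckel, which work at a fixed density, into a coupling of processes.

\subsection{Nice hypergraphs}
Fix a $u$-graph $F$ with $r$ vertices and $s\ge1$ edges, where $u\ge2$. An \emph{$F$-graph} is a set of copies of $F$ with vertices in $[n]$. The copies of $F$ contained in a $u$-graph $G$ form an $F$-graph $\cF(G)$. We write $H_u(n,p)$ for the binomial random $u$-graph, and $H_F(n,\pi)$ for the $F$-graph that contains each possible copy independently with probability $\pi$.

\begin{definition}\label{def:static}
We say that $F$ \emph{has a static coupling} if there is a $\delta>0$ with the following property. Whenever $p^s=O(n^{1-r}\log n)$ and $\pi=(1-n^{-\delta})p^s$, one can couple $G=H_u(n,p)$ and $H=H_F(n,\pi)$ so that whp $H\subseteq\cF(G)$.
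\end{definition}

Riordan constructed such couplings for the class of \emph{nice} $u$-graphs, which we recall in Definition~\ref{def:nice}. All of them are strictly 1-balanced.

\begin{theorem}[{\cite[Theorem 18]{Riordan}}]\label{thm:riordan}
Every nice $u$-graph has a static coupling.
\end{theorem}

The statement printed in \cite{Riordan} has $o(1)$ in place of $n^{-\delta}$. The polynomial rate comes from its proof, as noted in \cite[Remark 1.6]{BKMP}. For completeness, Appendix~\ref{app} proves the theorem in the form stated here.

\subsection{Main result}
Let $(G_t)_t$ be the random $u$-graph process. Let $(H_t)_t$ be the \emph{random $F$-graph process}, which inserts the possible copies of $F$ in uniformly random order. An $F$-graph is \emph{covering} if each vertex of $[n]$ lies in one of its members, and a $u$-graph $G$ is \emph{covering} if $\cF(G)$ is. Put
\[
 T_G=\min\{t: G_t\text{ is covering}\},\qquad T_H=\min\{t: H_t\text{ is covering}\}.
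\]
Our aim is a short proof of the following theorem of Burghart, Kaufmann, M\"uller and Pasch.

\begin{theorem}[{\cite[Theorem 1.8]{BKMP}}]\label{thm:main}
Let $F$ be a nice $u$-graph. The processes $(G_t)_t$ and $(H_t)_t$ can be coupled so that whp $H_{T_H}\subseteq\cF(G_{T_G})$.
\end{theorem}

We show that any static coupling yields a coupling at the hitting time.

\begin{theorem}\label{thm:transfer}
Let $F$ be a strictly 1-balanced $u$-graph that has a static coupling. Then $(G_t)_t$ and $(H_t)_t$ can be coupled so that whp $H_{T_H}\subseteq\cF(G_{T_G})$.
\end{theorem}

Burghart, Heckel, Kaufmann, M\"uller and Pasch \cite[Theorem 1.6]{BHKMP} showed that every strictly 1-balanced graph has a static coupling, and deduced the sharp threshold for $F$-factors. Their coupling gives case (b) of the next corollary. This case was suggested in \cite{JKV} and, to our knowledge, has not been proved before. Case (a) is \cite[Corollary 1.9]{BKMP}.

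\begin{corollary}\label{cor}
Let $r\ge3$ and $r\mid n$. Suppose that $F$ is \emph{(a)} a nice $u$-graph, or \emph{(b)} a strictly 1-balanced graph. Then whp $G_{T_G}$ contains an $F$-factor.
\end{corollary}

\subsection{Proof strategy}
The proof in \cite{BKMP}, following \cite{HKMP}, applies the static coupling at the end of the critical window and then matches up the orders of arrival. It analyses Riordan's algorithm to exclude additional copies of $F$ at vertices of low degree. It introduces dummy edges for copies that overlap. Finally, it uses two more couplings from \cite{HKMP} to remove copies that arrive too early.

We avoid all of these steps by never matching orders of arrival. The law of each stopped process is exactly an integral of binomial laws, in which a configuration is weighted by its number of \emph{pivotal} elements, those whose deletion uncovers a vertex. Suppose that $H\subseteq\cF(G)$ and that $H$ is covering. If $h$ is the only copy of $F$ in $G$ through some vertex, then $h$ is a pivotal element of $H$, and its $s$ edges are pivotal in $G$. This factor $s$ is cancelled by the change of variables $\mathrm d\pi/\pi=s\dd p/p$. So the static couplings can be integrated against a weight that suits both models. The only estimate needed is a lower bound on the number of such copies $h$, which we prove in Section~\ref{sec:static}. The integration is done in Section~\ref{sec:process}.

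The individual ingredients are familiar. The integral formula is a pointwise form of the Margulis--Russo formula \cite{Margulis,Russo}. Kahn \cite{KahnA} treats the hitting time by passing to a conditioned random hypergraph, and Le\'on and Liu \cite{LL} explicitly use the bias of the stopped hypergraph by its number of pivotal edges. Counting rarely covered vertices with the inequalities of Harris and Janson is a standard method, see Spencer \cite{Spencer}. What we add is the use of the pivotal weights to turn static couplings into a coupling of the stopped processes.

\section{Preliminaries}

\subsection{Graphs and hypergraphs}
The $u$-graph $F$ is \emph{strictly 1-balanced} if $e(J)/(v(J)-1)<s/(r-1)$ for every proper subgraph $J$ with at least two vertices. By integrality, this says that
\begin{equation}\label{eq:bal}
 (r-1)e(J)\le s\,(v(J)-1)-1 .
\end{equation}
Following \cite{Riordan}, a set $S$ is a \emph{cutset} if $F=F_1\cup F_2$ with $V(F_1)\cap V(F_2)=S$, where neither $V(F_1)$ nor $V(F_2)$ is contained in $S$. Removing a cutset disconnects $F$. We call $F$ \emph{3-connected} if $r\ge4$ and there is no cutset of size at most $2$.

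\begin{definition}[\cite{Riordan}]\label{def:nice}
A $u$-graph $F$ is \emph{nice} if (i) it is strictly 1-balanced, (ii) it is 3-connected, and (iii) in the case $u=2$, replacing one edge of $F$ by a non-edge never gives a graph isomorphic to $F$.
\end{definition}

From now on $F$ is strictly 1-balanced. Then it has no isolated vertices, so we may identify a copy of $F$ with its edge set. The letters $f,h$ always denote copies of $F$ in the complete $u$-graph on $[n]$. Let $\mc C_v$ be the set of copies through the vertex $v$, and let $D=|\mc C_v|=\Theta(n^{r-1})$. Any two vertices lie together in $O(n^{r-2})$ copies.

Let $K$ be a $u$-graph or an $F$-graph. If $K$ is covering, $\piv(K)$ denotes the number of $e\in K$ such that $K\setminus\{e\}$ is not covering. Otherwise we set $\piv(K)=0$.

\subsection{The critical window}
Let $\delta$ be as in Definition~\ref{def:static}. For $x\in I_n=(-\log n,\,D-\log n)$ put
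\begin{equation}\label{eq:window}
 \mu=\log n+x,\qquad p=(\mu/D)^{1/s},\qquad \pi=(1-n^{-\delta})p^s .
\end{equation}
As $x$ ranges over $I_n$, the parameter $p$ ranges over $(0,1)$ and $\pi$ over $(0,1-n^{-\delta})$. Moreover,
\begin{equation}\label{eq:jac}
 \frac{\mathrm dp}{p}=\frac{\mathrm dx}{s\mu}\qquad\text{and}\qquad \frac{\mathrm d\pi}{\pi}=\frac{\mathrm dx}{\mu}.
\end{equation}
In all asymptotic estimates, $x$ is fixed and $n\to\infty$. Thus $p^s=O(n^{1-r}\log n)$, and in particular $p\le n^{-(r-1)/s+o(1)}$.

\subsection{Correlations}
We use two standard inequalities, see \cite[Section 2.2]{JLR}. \emph{Harris' inequality} says that, under a product measure, decreasing events are positively correlated with each other and negatively correlated with increasing events. \emph{Janson's inequality} implies that, for any set $\mc D$ of copies,
\begin{equation}\label{eq:janson}
 \bP\big(H_u(n,p)\text{ contains no member of }\mc D\big)\le\exp\big(-|\mc D|p^s+|\mc D|p^s\Lambda\big),
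\end{equation}
where
\[
 \Lambda=\sum_{f\ne h:\ f\cap h\ne\emptyset}p^{|f\setminus h|}.
\]
By symmetry, $\Lambda$ does not depend on the copy $h$.

\begin{lemma}\label{lem:overlap}
We have $\Lambda\le n^{-1/s+o(1)}$.
\end{lemma}

\begin{proof}
There are $O(1)$ choices for the proper subgraph $J$ of $h$ spanned by $f\cap h$. Given $J$, there are $O(n^{r-v(J)})$ choices for $f$. By \eqref{eq:bal}, each of them contributes $p^{s-e(J)}\le n^{v(J)-r-1/s+o(1)}$.
\end{proof}

\section{Static coupling}\label{sec:static}

\subsection{Essential copies}
A copy $h\subseteq G$ is \emph{essential} if some vertex of $h$ lies in no other copy of $F$ in $G$.

\begin{lemma}\label{lem:essential}
Fix $x\in\mathbb R$ and $\eps\in(0,1)$. Whp $G=H_u(n,p)$ has at least $(1-\eps)\mu e^{-x}$ pairwise edge-disjoint essential copies.
\end{lemma}

\begin{proof}
For each of the $nD$ pairs $(v,h)$ with $h\in\mc C_v$, let $A_{v,h}$ be the event that $\mc C_v\cap\cF(G)=\{h\}$. Let $Z$ be the number of these events that occur, and put
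\[
 \lambda=nDp^se^{-\mu}=\mu e^{-x}\to\infty .
\]
Conditioning on $h\subseteq G$ and applying Harris' inequality, we get
\[
 \bP(A_{v,h})\ge p^s\prod_{f\in\mc C_v\setminus\{h\}}\big(1-p^{|f\setminus h|}\big)\ge p^s(1-\Lambda)(1-p^s)^D=(1-o(1))\,p^se^{-\mu}.
\]
Hence $\bE Z\ge(1-o(1))\lambda$.

Now take two distinct pairs $(v,h)$ and $(w,h')$. If $v=w$, their events are disjoint. If $v\ne w$, let $\mc D$ consist of the copies in $\mc C_v\cup\mc C_w$ that share no edge with $h\cup h'$. A copy through $v$ or $w$ that shares an edge with $h\cup h'$ has at least two vertices in $V(h)\cup V(h')$. Therefore $|\mc D|=2D-O(n^{r-2})$ and $|\mc D|p^s=2\mu-o(1)$. For both events to occur, $G$ must contain $h\cup h'$ and no member of $\mc D$, and these two requirements are independent. By \eqref{eq:janson} and Lemma~\ref{lem:overlap}, uniformly over distinct pairs,
\begin{equation}\label{eq:pair}
 \bP(A_{v,h}\cap A_{w,h'})\le(1+o(1))\,p^{|h\cup h'|}e^{-2\mu}.
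\end{equation}

The sum of \eqref{eq:pair} over the choices with $h\cap h'=\emptyset$ is at most $(1+o(1))\lambda^2$. The sum over the choices with $h\cap h'\neq\emptyset$, including those with $h=h'$, is at most
\[
 (1+o(1))\,nDp^s\cdot r(1+\Lambda)\,e^{-2\mu}=O(\lambda e^{-\mu})=o(1).
\]
The second bound shows that whp the events that occur belong to $Z$ distinct, pairwise edge-disjoint copies. The two bounds together give $\bE Z^2\le\bE Z+(1+o(1))\lambda^2\le(1+o(1))(\bE Z)^2$. By Chebyshev's inequality, whp $Z\ge(1-\eps)\lambda$.
\end{proof}

\subsection{Pivotal elements}
Suppose that $F$ has a static coupling. For each $n$ and each $x\in I_n$, let $\bP_x$ be a coupling of $G=H_u(n,p)$ and $H=H_F(n,\pi)$ that maximises the probability of $H\subseteq\cF(G)$.\footnote{We may take $\bP_x$ measurable in $x$. It solves a finite linear program in which only the prescribed marginals depend on $x$, and they do so continuously. Each basic solution is one of finitely many fixed linear functions of the marginals. Choose the first of these that is feasible and optimal.} Fix $\eps\in(0,1)$, and let $\mc E_x$ be the event that
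\begin{equation}\label{eq:good}
 H\subseteq\cF(G)\qquad\text{and}\qquad (1-\eps)e^{-x}\le\min\Big\{\frac{\piv(G)}{s\mu},\ \frac{\piv(H)}{\mu}\Big\}.
\end{equation}

\begin{proposition}\label{prop:good}
For every fixed $x\in\mathbb R$ we have $\liminf_{n\to\infty}\bP_x(\mc E_x)\ge\exp(-e^{-x})$.
\end{proposition}

\begin{proof}
Since $D\pi=\log n+x-o(1)$, Harris' inequality gives
\[
 \bP_x(H\text{ is covering})\ge\big(1-(1-\pi)^D\big)^n\longrightarrow\exp(-e^{-x}).
\]
Whp $H\subseteq\cF(G)$, and whp $G$ satisfies the conclusion of Lemma~\ref{lem:essential}. Suppose that all three events hold, so that $G$ is covering as well. Let $h$ be the only copy in $G$ through a vertex $v$. As $H$ covers $v$, we must have $h\in H$. Deleting $h$ from $H$ uncovers $v$, and so does deleting any of the $s$ edges of $h$ from $G$. Thus $k$ edge-disjoint essential copies force $\piv(H)\ge k$ and $\piv(G)\ge sk$, and $\mc E_x$ holds.
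\end{proof}

\section{Process coupling}\label{sec:process}

\subsection{The law of a stopped process}

\begin{lemma}\label{lem:law}
For every $u$-graph $K$ and every $F$-graph $L$ on $[n]$,
\begin{align*}
 \bP(G_{T_G}=K)&=\int_0^1\piv(K)\,\bP\big(H_u(n,p)=K\big)\,\frac{\mathrm dp}{p},\\
 \bP(H_{T_H}=L)&=\int_0^1\piv(L)\,\bP\big(H_F(n,\pi)=L\big)\,\frac{\mathrm d\pi}{\pi}.
\end{align*}
\end{lemma}

\begin{proof}
Generate the process by giving the $N=\binom nu$ possible edges independent uniform arrival times in $[0,1]$. Being covering is an increasing property. So $G_{T_G}=K$ if and only if the edges of $K$ arrive before all others and the last of them is one of the $\piv(K)$ pivotal edges. Integrating over the arrival time $p$ of this last edge gives
\[
 \bP(G_{T_G}=K)=\piv(K)\int_0^1p^{|K|-1}(1-p)^{N-|K|}\dd p,
\]
which is the first formula. The second is proved in the same way.
\end{proof}

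\subsection{Integrating the static couplings}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Fix $\eps\in(0,1)$. Define a measure on pairs consisting of a $u$-graph $K$ and an $F$-graph $L$ by
\[
 \nu(K,L)=\int_{I_n}(1-\eps)e^{-x}\;\bP_x\big(\mc E_x\cap\{G=K,\ H=L\}\big)\dd x .
\]
It is supported on pairs with $L\subseteq\cF(K)$. By \eqref{eq:good}, \eqref{eq:jac} and Lemma~\ref{lem:law},
\begin{align*}
 \sum_L\nu(K,L)&\le\int_{I_n}\piv(K)\,\bP_x(G=K)\,\frac{\mathrm dx}{s\mu}=\bP(G_{T_G}=K),\\
 \sum_K\nu(K,L)&\le\int_{I_n}\piv(L)\,\bP_x(H=L)\,\frac{\mathrm dx}{\mu}\le\bP(H_{T_H}=L).
\end{align*}
Let $a(K)\ge0$ and $b(L)\ge0$ be the differences between the outer terms of these two lines. Both $a$ and $b$ sum to $1-|\nu|$, where $|\nu|$ is the total mass of $\nu$. Hence
\[
 \nu(K,L)+\frac{a(K)\,b(L)}{1-|\nu|},
\]
with the second term omitted if $|\nu|=1$, is a coupling of $G_{T_G}$ and $H_{T_H}$. Under it, $H_{T_H}\subseteq\cF(G_{T_G})$ has probability at least $|\nu|$. It extends to a coupling of the full processes: sample each process from its conditional law given its stopped configuration.

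Finally, every real $x$ lies in $I_n$ for large $n$. Fatou's lemma and Proposition~\ref{prop:good} therefore give
\[
 \liminf_{n\to\infty}|\nu|\ge(1-\eps)\int_{-\infty}^{\infty}e^{-x}\exp(-e^{-x})\dd x=1-\eps .
\]
This holds for every fixed $\eps$, so we may let $\eps$ tend to $0$ sufficiently slowly with $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

Theorem~\ref{thm:main} is immediate from Theorems~\ref{thm:riordan} and~\ref{thm:transfer}.

In both cases of Corollary~\ref{cor}, $F$ has a static coupling, so we may assume that whp $H_{T_H}\subseteq\cF(G_{T_G})$. Generate $(H_t)_t$ from independent uniform arrival times. Every $r$-set carries the same number of copies of $F$, so the times at which the $r$-sets receive their first copy are independent and identically distributed. Consequently the vertex sets of the members of $H_{T_H}$ form the random $r$-graph process, stopped when it first has no isolated vertex. By Theorem~\ref{thm:kahn}, whp they contain a perfect matching. Choosing one member of $H_{T_H}$ on each set of this matching gives an $F$-factor in $G_{T_G}$.\qed

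\appendix

\section{Riordan's coupling}\label{app}

We prove Theorem~\ref{thm:riordan} with $\delta=1/(2s)$. The algorithm and its analysis are Riordan's \cite{Riordan}, and the count of components at the end also appears in \cite[Lemma 3.5]{BKMP}. Let $F$ be nice, let $p>0$ satisfy $p^s=O(n^{1-r}\log n)$, and put $\pi=(1-n^{-\delta})p^s$. We write $\bigcup H$ for the union of the members of $H$. The first step is a version of \cite[Lemma 19]{Riordan}.

\begin{lemma}\label{lem:typical}
Whp $H=H_F(n,\pi)$ has the following properties.
\begin{itemize}
\item[(a)] Every vertex lies in at most $\log^2n$ members of $H$.
\item[(b)] Every copy of $F$ in $\bigcup H$ belongs to $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the Chernoff bound, as $D\pi=O(\log n)$. For (b), suppose that $f\subseteq\bigcup H$ and $f\notin H$. Partition $f$ into nonempty edge sets $J_i\subseteq h_i$, where $h_1,\dots,h_k\in H$ are distinct and $2\le k\le s$. Let $V_i$ be the set of vertices spanned by $J_i$. We claim that
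\begin{equation}\label{eq:excess}
 \sum_{i=1}^k|V_i|\ge r+k+1 .
\end{equation}
Given this, $h_1,\dots,h_k$ span at most $r+\sum_i(r-|V_i|)\le k(r-1)-1$ vertices. The expected number of such $k$-tuples in $H$ is $O(n^{k(r-1)-1}\pi^k)=o(1)$, which proves (b).

For $v\in V(f)$, let $m(v)$ be the number of sets $V_i$ that contain $v$. Put $w_i=\sum_{v\in V_i}(1-1/m(v))$. Then $\sum_iw_i=\sum_i|V_i|-r$, so we must show that $\sum_iw_i>k$. Let $S_i=\{v\in V_i:m(v)\ge2\}$. If $|S_i|\ge3$, then $w_i\ge3/2$.

If $|S_i|\le2$, then $S_i$ is not a cutset, so it contains all vertices of $J_i$ or all vertices of $f\setminus J_i$. Hence $u=2$, and $J_i$ or $f\setminus J_i$ is the single edge $S_i$. In the latter case $V_i=V(f)$, and $h_i$ arises from $f$ by replacing one edge with a non-edge, contrary to Definition~\ref{def:nice}(iii). So $J_i$ is the single edge $S_i$, and $w_i\ge1$.

We are thus done unless $u=2$ and every $J_i$ is a single edge. In that case $m(v)$ is the degree of $v$ in $f$. This is at least $3$ by 3-connectivity, so every $w_i$ is at least $4/3$.
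\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riordan}]
Let $G=H_u(n,p)$, and consider all possible copies $h$ in a fixed order. At the step for $h$, let $q$ be the conditional probability of $h\subseteq G$ given everything revealed so far.
\begin{itemize}
\item If $q\ge\pi$, then with probability $\pi/q$ ask whether $h\subseteq G$. Put $h$ into $H$ if the question is asked and the answer is yes.
\item If $q<\pi$, ask nothing and put $h$ into $H$ with probability $\pi$. If $h$ is put into $H$, the step \emph{fails}.
\end{itemize}
Each copy enters $H$ with conditional probability $\pi$, so $H$ is distributed as $H_F(n,\pi)$. If no step fails, then $H\subseteq\cF(G)$. It suffices to show that, for large $n$, no step fails when the final $H$ satisfies (a) and (b) of Lemma~\ref{lem:typical}.

Suppose that the step for $h$ fails nevertheless. Let $R_0$ be the union of the earlier copies with answer yes, and put $R=R_0\cup h\subseteq\bigcup H$. Split the earlier copies with answer no into the set $\mc N_0$ of those edge-disjoint from $h$ and the set $\mc N_1$ of the others. Let $B_i$ be the event that $G$ contains no member of $\mc N_i$, and let $A$ be the event $h\subseteq G$. Write $\bP'$ for the product measure obtained by conditioning $H_u(n,p)$ on containing $R_0$. Under $\bP'$ the events $A$ and $B_0$ are independent, so
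\[
 q=\bP'(A\mid B_0\cap B_1)\ge\bP'(A\cap B_1\mid B_0)=\bP'(A)\,\bP'(B_1\mid A\cap B_0)\ge p^s\Big(1-\sum_{f\in\mc N_1}p^{|f\setminus R|}\Big).
\]
The last inequality uses the union bound and Harris' inequality for the product measure $\bP'(\,\cdot\mid A)$.

A copy $f\in\mc N_1$ is not in $H$, so $f\not\subseteq R$ by (b). Suppose that $(V(f),f\cap R)$ has $z$ components. Each of them is a proper subgraph of $f$, and at least one has an edge. Summing \eqref{eq:bal} over the components with an edge gives $(r-1)|f\cap R|\le s(r-z)-1$, and hence
\[
 p^{|f\setminus R|}\le n^{1-z-1/s+o(1)}.
\]
On the other hand, at most $n^{z-1+o(1)}$ copies $f\in\mc N_1$ have $z$ components. Indeed, choose a root in each component, one of the roots being in $V(h)$. Every other vertex of $f$ is within distance $r$ of a root in $R$, and $R$ has maximum degree $O(\log^2n)$ by (a).

Summing over $z\le r$, we obtain $q\ge p^s(1-n^{-1/s+o(1)})\ge\pi$ for large $n$. This contradicts the failure of the step.
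\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
B.~Bollob\'as and A.~Thomason.
\newblock Random graphs of small order.
\newblock In \emph{Random Graphs '83}, North-Holland Math. Stud. 118, pages 47--97, 1985.

\bibitem{BHKMP}
F.~Burghart, A.~Heckel, M.~Kaufmann, N.~M\"uller, and M.~Pasch.
\newblock Sharp thresholds for factors in random graphs.
\newblock arXiv:2411.14138, 2024.

\bibitem{BKMP}
F.~Burghart, M.~Kaufmann, N.~M\"uller, and M.~Pasch.
\newblock The hitting time of nice factors.
\newblock arXiv:2409.17764, 2024.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi.
\newblock On the existence of a factor of degree one of a connected random graph.
\newblock \emph{Acta Math. Acad. Sci. Hungar.}, 17:359--368, 1966.

\bibitem{Heckel}
A.~Heckel.
\newblock Random triangles in random graphs.
\newblock \emph{Random Structures \& Algorithms}, 59(4):616--621, 2021.

\bibitem{HKMP}
A.~Heckel, M.~Kaufmann, N.~M\"uller, and M.~Pasch.
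\newblock The hitting time of clique factors.
\newblock \emph{Random Structures \& Algorithms}, 65(2):275--312, 2024.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\newblock \emph{Random Graphs}.
\newblock Wiley-Interscience, New York, 2000.

\bibitem{JKV}
A.~Johansson, J.~Kahn, and V.~Vu.
\newblock Factors in random graphs.
\newblock \emph{Random Structures \& Algorithms}, 33(1):1--28, 2008.

\bibitem{KahnH}
J.~Kahn.
\newblock Hitting times for Shamir's problem.
\newblock \emph{Trans. Amer. Math. Soc.}, 375(1):627--668, 2022.

\bibitem{KahnA}
J.~Kahn.
\newblock Asymptotics for Shamir's problem.
\newblock \emph{Adv. Math.}, 422:109019, 2023.

\bibitem{LL}
J.~Le\'on and X.~Liu.
\newblock Hitting time for loose Hamilton cycles in the random hypergraph process.
\newblock arXiv:2610.29894, 2026.

\bibitem{Margulis}
G.~A. Margulis.
\newblock Probabilistic characteristics of graphs with large connectivity.
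\newblock \emph{Problemy Peredachi Informatsii}, 10(2):101--108, 1974.

\bibitem{Riordan}
O.~Riordan.
\newblock Random cliques in random graphs and sharp thresholds for $F$-factors.
\newblock \emph{Random Structures \& Algorithms}, 61(4):619--637, 2022.

\bibitem{Russo}
L.~Russo.
\newblock On the critical percolation probabilities.
\newblock \emph{Z. Wahrsch. Verw. Gebiete}, 56:229--237, 1981.

\bibitem{Spencer}
J.~Spencer.
\newblock Threshold functions for extension statements.
\newblock \emph{J. Combin. Theory Ser. A}, 53(2):286--305, 1990.

\end{thebibliography}

\end{document}
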